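\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathfrak{k}}
\newcommand{\Lk}{\mathfrak{l}}
\newcommand{\Ck}{\mathfrak{c}}
\newcommand{\Jk}{\mathfrak{j}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Peripheral elements of meridional subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the ways in which a subgroup generated by meridians can meet a peripheral subgroup of a link group. The answer is governed by a parity condition, and every case that it allows occurs in a hyperbolic link. We also construct hyperbolic knots that are not meridionally tame, as Boileau, Dutra, Jang and Weidmann expected to exist.
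\end{abstract}

\maketitle

Let $\Lk$ be a link in $S^3$ with bridge number $b(\Lk)$. The least number of meridians that generate its group is the meridional rank $w(\Lk)$. A bridge presentation shows that $w(\Lk)\le b(\Lk)$, and Cappell and Shaneson asked whether equality always holds \cite[Problem 1.11]{Kirby}. The known cases include the following:
\begin{enumerate}
\item Links of meridional rank two \cite{BZim}, Montesinos links \cite{BZie} and torus links \cite{RZ}.
\item Links of meridional rank three whose double branched cover is a graph manifold \cite{BJW}.
\item Twisted links and many arborescent links \cite{BBK,BBKM}.
\item Knots built from meridionally tame knots by connected sums and braid satellites, among them all knots with graph manifold exterior \cite{BDJW}.
\item Whitehead doubles of prime algebraically tame knots \cite{Dutra}, and families of iterated Whitehead doubles \cite{GGLW}.
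\end{enumerate}
The proofs in \cite{BDJW} and \cite{Dutra} use foldings of graphs of groups. They depend on knowing which peripheral elements a subgroup generated by meridians can contain, and tameness is an assumption on exactly this point. In this article we find out what can happen when no such assumption is made.

We write $V(\Lk)$ for a tubular neighborhood of $\Lk$, $X(\Lk)$ for the exterior and $G(\Lk)$ for its fundamental group. For a component $\K$ of $\Lk$ let $P(\K)=\langle m,l\rangle\cong\Z^2$ be the fundamental group of $\partial V(\K)$. Here $m$ is the meridian and $l$ is the longitude that is null-homologous in $S^3-\K$. We assume that $P(\K)$ injects into $G(\Lk)$, which only excludes a split unknotted component. A \emph{meridian} of $\Lk$ is a conjugate of the meridian of some component, or of its inverse. Following \cite{BDJW}, a subgroup $U\le G(\Lk)$ is \emph{meridional} if finitely many meridians generate it, and $w(U)$ is the least number needed.

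The main result is the following classification. Since conjugates of meridional subgroups are meridional, it also describes the intersections with all conjugates of $P(\K)$.

\begin{theorem}\label{main}
Let $\K$ be a component of a link $\Lk$ and let $U\le G(\Lk)$ be meridional. Then $U\cap P(\K)$ is one of the following groups:
\begin{enumerate}
\item The trivial group.
\item $\langle m^al^b\rangle$, where $a+b$ is odd.
\item $\langle m,l^k\rangle$, where $k\ge1$.
\end{enumerate}
Conversely, let $\K$ be any knot and $Q$ any group in this list. Then there are a hyperbolic link $\Lk=\K\cup\Ck$ with two components and a meridional subgroup $U\le G(\Lk)$ such that $U\cap P(\K)=Q$.
\end{theorem}

In (2) the integers $a$ and $b$ need not be coprime.

\begin{corollary}\label{roots}
If a meridional subgroup of a link group contains $m^{2k}$, then it contains $m^k$.
\end{corollary}

We now recall the notion of tameness from \cite{BDJW}.

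\begin{definition}
Let $\K$ be a non-trivial knot. A meridional subgroup $U\le G(\K)$ is \emph{tame} if the following holds whenever $U\cap gP(\K)g^{-1}\ne1$: this intersection is generated by $gmg^{-1}$, and $gmg^{-1}$ belongs to a set of $w(U)$ meridians generating $U$. The knot $\K$ is \emph{meridionally tame} if all meridional subgroups $U$ with $w(U)<b(\K)$ are tame.
\end{definition}

Torus knots, 2-bridge knots and prime 3-bridge knots are meridionally tame, and Whitehead doubles are not \cite{BDJW}. The authors of \cite{BDJW} knew no hyperbolic knot that fails to be meridionally tame, but considered it likely that there is one. We show that each of the two requirements in the definition can fail.

\begin{theorem}\label{wild}
\begin{enumerate}
\item For every odd $k\ge3$ there is a number $r$ with the following property. There are hyperbolic knots $\K$ of arbitrarily large meridional rank for which $r$ meridians generate a subgroup $U$ with $U\cap P(\K)=\langle m^k\rangle$.
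\item There are hyperbolic knots of arbitrarily large meridional rank for which three meridians generate a free group $U$ of rank three, and $U$ contains a meridian that belongs to no basis of $U$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Infinitely many hyperbolic knots are not meridionally tame.
\end{corollary}

The knots in Theorem~\ref{wild}(1) with $b(\K)>r$ are not algebraically tame in the sense of \cite{Dutra} either. The number three in Theorem~\ref{wild}(2) is the smallest possible. Indeed, the argument given in \cite{BDJW} for 3-bridge knots shows that two meridians of a hyperbolic knot with at least three bridges always generate a tame subgroup.

These results do not decide the question of Cappell and Shaneson. We also leave open whether every group in Theorem~\ref{main} occurs when $\Lk$ is a knot.

The restriction in Theorem~\ref{main} comes from the spin structure of $S^3$, through the classical quadratic form on a surface \cite{Johnson}. When the obstruction vanishes, the theorem of Hirsch \cite{Hirsch} provides an immersed disc. We then choose a hyperbolic link that pierces every face of a cell decomposition containing this disc. This turns the computation of $U\cap P(\K)$ into a question about immersed graphs, as in \cite{Stallings}. The idea of making a link hyperbolic by inserting tangles goes back to Myers, see \cite{Myers}, and we use Kawauchi's version of it \cite{Kawauchi}.

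\section{Framings of peripheral curves}\label{framings}

Fix a trivialization of the tangent bundle of $S^3$. The space of pairs of independent vectors in $\mathbb R^3$ is homotopy equivalent to $SO(3)$. Thus a pair of independent vector fields along a closed curve in $S^3$ defines an element of $\pi_1SO(3)=\Z/2$. For an immersed surface with a chosen boundary component, we call the element defined by the tangent vector of the boundary and the inward normal of the surface the \emph{framing class}.

\begin{lemma}\label{discs}
\begin{enumerate}
\item A compact connected orientable surface with one boundary component, immersed in $S^3$, has non-trivial framing class.
\item Let $W\subseteq S^3$ be open and simply connected. An immersion of a collar of $\partial D^2$ into $W$ with non-trivial framing class agrees near $\partial D^2$ with an immersion $D^2\to W$.
\end{enumerate}
\end{lemma}

\begin{proof}
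(1) The tangent bundle of the surface $S$ is trivial. A trivialization gives a map $S\to SO(3)$, whose restriction to $\partial S$ is null-homologous and hence null-homotopic. Relative to this trivialization the tangent vector of $\partial S$ makes $\chi(S)$ full turns. This number is odd, and a full turn generates $\pi_1SO(3)$.

(2) Call the immersion $f$. Along $\partial D^2$ the pair $(\partial_xf,\partial_yf)$ differs by one full turn from the pair defining the framing class, so it is null-homotopic. As $W$ is simply connected, $df$ extends to a fiberwise injective bundle map $TD^2\to TW$. By Hirsch's theorem \cite{Hirsch}, in positive codimension such an extension can be deformed, relative to a neighborhood of the boundary, to the differential of an immersion.
\end{proof}

Let $\K$ be a knot and $T=\partial V(\K)$. Choose linear coordinates on $T$, and let $\nu$ be the normal field pointing out of $V(\K)$. A closed curve on $T$ is \emph{straight} if it is linear in these coordinates. We allow it to cover its image several times.

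\begin{lemma}\label{parity}
If $\gamma$ is a straight curve representing $m^al^b\ne1$, then the pair $(\gamma',\nu)$ defines the element $a+b$ of $\Z/2$.
\end{lemma}

\begin{proof}
The coordinate fields $(\partial_1,\partial_2)$ on $T$ define a homomorphism $\theta:\pi_1T\to\Z/2$. The pairs $(\gamma',\nu)$ and $(\gamma',-\nu)$ are obtained from the frame $(\partial_1,\partial_2,\nu)$ by constant $3\times2$ matrices of rank two. Such matrices form a connected set, so both pairs define $\theta(m^al^b)$. Applying Lemma~\ref{discs}(1) to a meridian disc and to a Seifert surface gives $\theta(m)=\theta(l)=1$.
\end{proof}

The first half of Theorem~\ref{main} follows from these two lemmas.

\begin{proposition}\label{restriction}
Let $U\le G(\Lk)$ be meridional and $Q=U\cap P(\K)$. If $Q\neq1$ and $m\notin Q$, then $Q=\langle m^al^b\rangle$ with $a+b$ odd.
\end{proposition}

\begin{proof}
Let $X_U\to X(\Lk)$ be the covering corresponding to $U$. Consider a boundary component of $X_U$ to which a meridian of $\Lk$ lifts as a closed curve. The covering of the torus below it extends to a covering of the adjacent solid torus of $V(\Lk)$. Attach this covering space to $X_U$, and do the same for all such components. We obtain an orientable 3-manifold $N$, possibly non-compact, together with an immersion $N\to S^3$.

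Every meridian in $U$ becomes trivial in $\pi_1N$. As meridians generate $U$, the manifold $N$ is simply connected. The covering $T_Q$ of $T$ corresponding to $Q$ is a boundary component of $X_U$. Since $m\notin Q$, it is still a boundary component of $N$.

The intersection form of $\partial N$ vanishes on the kernel of $H_1(\partial N)\to H_1(N)$. Hence $T_Q$ is not a torus, and $Q=\langle m^al^b\rangle$ is infinite cyclic. A straight curve $\gamma$ representing $m^al^b$ lifts to a simple closed curve in the annulus $T_Q$. By Dehn's lemma this lift bounds an embedded disc in $N$, which we may take to be tangent to $\nu$ along its boundary. Its image in $S^3$ is an immersed disc. By Lemma~\ref{parity} the framing class of this disc is $a+b$, and by Lemma~\ref{discs}(1) it is non-trivial.
\end{proof}

\begin{remark}
The closing discussion of \cite{BDJW} describes the third boundary curve of Agol's immersed pair of pants \cite{Agol} as the square of a meridian. Proposition~\ref{restriction} excludes this. For a doubled knot the curve is the boundary of the clasp disc and represents $m^{\pm2}l$. The conclusion drawn in \cite{BDJW}, that Whitehead doubles are not meridionally tame, is unaffected.
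\end{remark}

\section{Links dual to a cell decomposition}\label{dual}

In this section we construct hyperbolic links whose groups contain a prescribed, easily understood subgroup. We need the following special case of Kawauchi's theorem on almost identical imitations \cite[Theorem 1.1]{Kawauchi}.

\begin{theorem}[Kawauchi]\label{imitation}
Let $t$ be a union of at least two disjoint properly embedded arcs in a 3-ball $B$. Then there are a system of arcs $t^*$ in $B$ and a map $q:(B,t^*)\to(B,t)$ such that the following hold:
\begin{enumerate}
\item $q$ restricts to homeomorphisms of $\partial B$ and of tubular neighborhoods of the arcs, and it maps the exterior of $t^*$ to the exterior of $t$.
\item The exterior of $t^*$ is hyperbolic with totally geodesic boundary.
\end{enumerate}
\end{theorem}

In particular the exterior of $t^*$ is irreducible, has incompressible boundary and contains no incompressible torus. Every incompressible annulus in it is boundary parallel.

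Let $\Lk_0$ be a link, and let $B_1,\ldots,B_s$, $s\ge1$, be disjoint balls, each of which meets $\Lk_0$ in a system of at least two arcs. Let $X_0$ be the part of $X(\Lk_0)$ outside these balls and put $F_i=X_0\cap\partial B_i$. The arcs of $\Lk_0$ outside the balls are called \emph{outer arcs}.

\begin{lemma}\label{gluing}
Suppose that the following hold:
\begin{enumerate}
\item $X_0$ is a handlebody, or is obtained from a collar of a component of $\partial X(\Lk_0)$ by attaching 1-handles.
\item Each $F_i$ is $\pi_1$-injective in $X_0$.
\item The meridians of the outer arcs generate pairwise non-conjugate subgroups of $\pi_1X_0$, each of which is its own normalizer.
\end{enumerate}
Then there is a hyperbolic link $\Lk$ that agrees with $\Lk_0$ outside the balls and joins the same pairs of points inside them. The map $\pi_1X_0\to G(\Lk)$ is injective, and there is an epimorphism $G(\Lk)\to G(\Lk_0)$ taking meridians to meridians.
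\end{lemma}

\begin{proof}
Apply Theorem~\ref{imitation} to $\Lk_0\cap B_i$ and glue in the new tangle by means of $q|_{\partial B}$. Call the resulting link $\Lk$, and let $X_i$ be the exterior of the new tangle in $B_i$. The maps $q$ and the identity of $X_0$ combine to a map $X(\Lk)\to X(\Lk_0)$ that is a homeomorphism on the boundary. It has degree one, so it induces the required epimorphism.

The surface $F=\bigcup F_i$ is incompressible on both sides and all the pieces are irreducible. Hence $X(\Lk)$ is irreducible and the groups of the pieces inject into $G(\Lk)$. In particular $G(\Lk)$ contains the group of the closed surface $\partial X_1$, whose genus is at least two. So $X(\Lk)$ is not Seifert fibered. By Thurston's theorem \cite{Thurston} it remains to show that every incompressible torus $S\subset X(\Lk)$ is boundary parallel.

Isotope $S$ so that it meets $F$ in as few curves as possible. If $S$ misses $F$ then it lies in $X_0$, and it is boundary parallel by (1). Otherwise $F$ cuts $S$ into incompressible annuli, none of which is parallel into $F$.

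An annulus of $S$ in $X_i$, $i\ge1$, is parallel to an annulus $A'\subset\partial X_i$ that is not contained in $F_i$. As $F_i$ is a sphere with at least four holes, $A'$ consists of the annulus surrounding one arc of the tangle together with two collars in $F_i$. Thus all curves of $S\cap F$ are parallel in $F$ to boundary components. We may therefore choose a collar $C$ of $\partial X(\Lk)$ that contains $S\cap F$ and all the annuli $A'$. Each annulus of $S$ outside $X_0$ is homotopic into $C$ relative to its boundary.

Let $A$ be an annulus of $S$ in $X_0$. Its boundary curves are meridians of outer arcs, and by (3) they belong to the same outer arc. Let $C'$ be the component of $C\cap X_0$ along this arc. A spanning arc of $A$, closed up by a path in $C'$, normalizes $\pi_1C'$. By (3) the spanning arc is homotopic into $C'$ relative to its endpoints. Since $X_0$ is aspherical, $A$ is homotopic into $C'$ relative to its boundary.

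Hence $S$ is homotopic into $\partial X(\Lk)$, and so it is boundary parallel \cite{Waldhausen}.
\end{proof}

From now on $M$ denotes either $S^3$ or the exterior of a knot $\K$. We consider finite cell decompositions of $M$ whose closed cells are embedded PL balls and in which $\partial M$ is a subcomplex. A cell is \emph{interior} if it is not contained in $\partial M$.

\begin{definition}\label{even}
Such a decomposition is \emph{even} if the following hold:
\begin{enumerate}
\item Every closed interior cell meets $\partial M$ in an empty or contractible set.
\item Distinct interior 2-cells have distinct sets of interior edges.
\item The number of interior 2-cells on the boundary of each 3-cell is even and at least four.
\end{enumerate}
We write $Z$ for the union of $\partial M$ and the 1-skeleton.
\end{definition}

Note that $\pi_1Z$ is free if $M=S^3$, and that it is the free product of $P(\K)$ and a free group if $M=X(\K)$.

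\begin{proposition}\label{model}
Given an even decomposition of $M$, there is a knot $\Ck\subset M-Z$ with the following properties. Put $\Lk=\Ck$ if $M=S^3$, and $\Lk=\K\cup\Ck$ if $M=X(\K)$.
\begin{enumerate}
\item $\Lk$ is hyperbolic.
\item The map $\pi_1Z\to G(\Lk)$ is injective.
\item The boundary of every interior 2-cell represents a meridian of $\Ck$.
\end{enumerate}
If $M=S^3$, then $w(\Ck)$ can be made arbitrarily large.
\end{proposition}

\begin{proof}
The dual graph has a vertex for each 3-cell and an edge for each interior 2-cell. It is connected and all its valences are even, so it has an Euler circuit. We realize this circuit by a knot $\Ck_0\subset M-Z$ that pierces each interior 2-cell once. Let $\Lk_0$ be $\Ck_0$ or $\K\cup\Ck_0$, and let the balls $B_i$ be slightly shrunken copies of the 3-cells. Each of them meets $\Lk_0$ in at least two arcs.

The manifold $X_0$ is a regular neighborhood of the 2-skeleton in which each interior 2-cell has been punctured once. It is therefore homeomorphic to a regular neighborhood of $Z$, and it deformation retracts to $Z$. This gives hypothesis (1) of Lemma~\ref{gluing}.

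Let $\bar Z$ be the graph obtained from $Z$ by collapsing $\partial M$ to a point; if $M=S^3$ put $\bar Z=Z$. For a 3-cell $\tau$ the corresponding surface $F_i$ is homotopy equivalent to $\partial\tau\cap Z$. By Definition~\ref{even}(1), the map $\partial\tau\cap Z\to\bar Z$ is a homotopy equivalence onto a subgraph. This gives hypothesis (2).

The outer arcs correspond to the interior 2-cells, and the meridian of such an arc is the boundary of its cell. This boundary is an embedded loop containing an interior edge, so it generates a free factor of $\pi_1Z$. A non-trivial free factor is its own normalizer. Distinct cells give distinct embedded loops in $\bar Z$ by Definition~\ref{even}(1) and (2). This gives hypothesis (3), and Lemma~\ref{gluing} provides $\Lk$.

Finally let $M=S^3$. Before applying Lemma~\ref{gluing} we may tie a connected sum $\Jk$ of $n$ trefoils into $\Ck_0$ inside $B_1$. There are then epimorphisms $G(\Ck)\to G(\Ck_0)\to G(\Jk)$ taking meridians to meridians. The Fox 3-colorings of $\Jk$ form a vector space of dimension $n+1$, and a coloring is determined by its values on a generating set of meridians. Hence $w(\Ck)\ge w(\Jk)\ge n+1$.
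\end{proof}

Subgroups of $\pi_1Z$ will be controlled by the following form of a standard fact about graphs \cite{Stallings}.

\begin{lemma}\label{completion}
Let $f:Z'\to Z$ be a locally injective map of connected complexes that takes cells homeomorphically onto cells. Suppose that $f$ maps each component of $f^{-1}(\partial M)$ onto $\partial M$ as a covering. Then $Z'$ is a subcomplex of a covering space $\hat Z$ of $Z$ whose projection extends $f$.
\end{lemma}

\begin{proof}
In the universal cover of $Z$ every lift of an interior edge separates. Let $v$ be a vertex of $Z'$ and let $e$ be an interior edge starting at $f(v)$ that has no lift at $v$. Attach to $v$ a copy of a lift of $e$ to the universal cover, together with the part of the universal cover that lies beyond it. Doing this for all pairs $(v,e)$ yields $\hat Z$.
\end{proof}

We will produce even decompositions from triangulations by the following operation. To \emph{split} an interior triangle, choose one of its interior edges and draw a parallel copy of this edge inside the triangle, with the same endpoints. This divides the triangle into a bigon and a smaller triangle. The new edge lies on no other 2-cell.

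\section{Proof of the main theorem}

A subgroup of $P(\K)$ that contains $m$ is either $\langle m\rangle$ or $\langle m,l^k\rangle$ with $k\ge1$. Together with Proposition~\ref{restriction} this proves the first assertion of Theorem~\ref{main}. Corollary~\ref{roots} follows, since it shows that the index of $U\cap\langle m\rangle$ in $\langle m\rangle$ is odd or infinite.

For the converse let $M=X(\K)$ and $T=\partial M$. We first suppose that $Q$ is non-trivial. If $Q=\langle m^al^b\rangle$, let $\gamma$ be a straight curve representing $m^al^b$. If $Q=\langle m,l^k\rangle$, let $\gamma$ be a straight curve representing $m^{k+1}l^k$. In both cases the two exponents have odd sum, and the class of $\gamma$ belongs to a basis of $Q$. So $\gamma$ lifts to a simple closed curve in the covering $T_Q$ of $T$ corresponding to $Q$.

\begin{lemma}\label{planar}
There are a compact connected planar surface $R$ with boundary components $\partial_0,\ldots,\partial_n$ and an immersion $f:R\to M$ such that the following hold:
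\begin{enumerate}
\item $f^{-1}(T)=\partial R$, and $f$ is a product over a collar of $T$.
\item $f|_{\partial_0}=\gamma$.
\item For $i\ge1$ the map $f|_{\partial_i}$ is an embedding onto a meridian of $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Push $\gamma$ radially away from $\K$ to obtain an immersed annulus. By Lemma~\ref{parity} its framing class is non-trivial. By Lemma~\ref{discs}(2) it extends to an immersed disc in $S^3$, which we may assume to be transverse to $\K$. Now replace $V(\K)$ by a much thinner tube, and prolong the radial annulus inwards to the boundary of this tube. After a small perturbation the interior of the disc meets the thin tube in finitely many meridian discs. Removing them gives $R$.
\end{proof}

We may approximate $f$ by a PL immersion with the same properties \cite{Munkres}. Triangulate $R$ and $M$ so that $f$ is simplicial and $T$ is a full subcomplex. As $f$ is locally injective, it maps each simplex homeomorphically onto a simplex.

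Split every interior triangle of $M$. The resulting decomposition is even. Indeed, condition (1) of Definition~\ref{even} holds because $T$ is full, and (2) holds because of the new edges. A tetrahedron has at most one face in $T$, so it now has six or eight interior 2-cells on its boundary. We give $R$ the cell decomposition pulled back by $f$.

Let $\Lk=\K\cup\Ck$ be the hyperbolic link provided by Proposition~\ref{model}. We regard $\pi_1Z$ as a subgroup of $G(\Lk)$. It contains $P(\K)=\pi_1T$.

Let $Z'$ be the complex obtained from the 1-skeleton $R^{(1)}$ by the following attachments:
\begin{enumerate}
\item Attach $T_Q$ along $\partial_0$, identifying $\partial_0$ with an embedded lift of $\gamma$.
\item For each $i\ge1$ attach a copy of the annulus covering $T_{\langle m\rangle}$ along $\partial_i$, identifying $\partial_i$ with a lift of $f(\partial_i)$.
\end{enumerate}
The map $f$ and the covering projections define a map $f:Z'\to Z$. It is locally injective, because the attaching maps are embeddings and $f$ is an immersion of $R$ with $f^{-1}(T)=\partial R$. Choose a base vertex $z\in\partial_0$ and put
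$$U:=f_*\pi_1(Z',z).$$

We claim that $U$ is meridional. Since $R$ is planar, $\pi_1R^{(1)}$ is generated by suitably based loops around the 2-cells of $R$ and around $\partial_1,\ldots,\partial_n$. The loops of the first kind map to meridians of $\Ck$ by Proposition~\ref{model}(3), and those of the second kind map to meridians of $\K$. Each attached annulus deformation retracts to its attaching circle. If $T_Q$ is a torus, it contributes one further generator, which can be taken to be $m$. This proves the claim.

Clearly $Q\le U\cap P(\K)$. Let $\hat Z\supseteq Z'$ be the covering of Lemma~\ref{completion}. Every element of $U$ lifts to a closed loop in $\hat Z$ at $z$. The lift at $z$ of a loop in $T$ stays in $T_Q$, so it is closed only if the loop represents an element of $Q$. Hence $U\cap P(\K)=Q$.

If $Q$ is trivial, take any of the links just constructed and let $U$ be generated by the boundary of an interior 2-cell. Its image in the graph $\bar Z$ has infinite order, whereas $P(\K)$ has trivial image. So $U\cap P(\K)=1$. This completes the proof of Theorem~\ref{main}.\qed

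\section{Odd powers of a meridian}

In this section we prove Theorem~\ref{wild}(1). Since only an arc of the knot is involved in a power of the meridian, the auxiliary component of the previous section can be dispensed with.

Write $S^3$ as the union of two balls $B$ and $B'$, and let $\lambda$ be an equator of their common boundary. Push the $k$-fold cover of $\lambda$ radially into $B'$ to obtain an immersed annulus. For $k=1$ this annulus is a collar of an embedded disc in $B'$, so it has non-trivial framing class by Lemma~\ref{discs}(1). The same then holds for every odd $k$. Lemma~\ref{discs}(2), applied to the interior of $B'$, gives an immersion
$$f:D^2\to B'$$
such that $f^{-1}(\partial B')=\partial D^2$ and $f|_{\partial D^2}$ is the $k$-fold cover of $\lambda$. As before we take $f$ to be simplicial with respect to triangulations of $D^2$ and $B'$. We may assume that $\lambda$ has at least four edges.

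Let $\sigma$ be a properly embedded disc in $B$ with boundary $\lambda$. It divides $B$ into two balls $B_+$ and $B_-$. The simplices of $B'$ and the cells $\sigma$, $B_+$, $B_-$ form a cell decomposition of $S^3$. Choose an embedded cycle in its dual graph that passes through $\sigma$. Split all triangles that are not crossed by this cycle.

The resulting decomposition is even. Condition (1) of Definition~\ref{even} is vacuous. Condition (2) holds because unsplit triangles are determined by their edges, the cells obtained by splitting contain a new edge, and $\sigma$ is the only 2-cell with more than three edges. Each 3-cell has either no or exactly two unsplit faces, and it had at least three faces before splitting. This gives (3).

Give $D^2$ the pulled back cell decomposition. Let $r$ be its number of 2-cells and let $Z'$ be its 1-skeleton. Proposition~\ref{model} provides hyperbolic knots $\K\subset S^3-Z$ of arbitrarily large meridional rank such that $\pi_1Z\le G(\K)$. Choose a base vertex $z\in\partial D^2$ and put
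$$U:=f_*\pi_1(Z',z).$$
This group is generated by loops around the 2-cells of $D^2$, and hence by $r$ meridians. The number $r$ does not depend on $\K$.

The loop $\lambda=\partial\sigma$ also represents a meridian, which we may take to be $m$. An embedded loop in a graph generates its own centralizer. Since $P(\K)$ is abelian, it follows that $\pi_1Z\cap P(\K)=\langle m\rangle$. Clearly $m^k\in U$. On the other hand, in the covering $\hat Z\supseteq Z'$ of Lemma~\ref{completion} the lift of $\lambda^j$ at $z$ runs along $\partial D^2$. It is closed only if $k$ divides $j$. Therefore $U\cap P(\K)=\langle m^k\rangle$.\qed

\section{Subgroups generated by three meridians}

In this section we prove Theorem~\ref{wild}(2).

Take a 2-bridge decomposition $(B,t)\cup(B',t')$ of the trefoil. Let $\Delta\subset B'$ be a disc separating the two arcs of $t'$, and put $c=\partial\Delta$. The exterior of $t$ in $B$ has free fundamental group on two meridians $x$ and $u$, and
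$$\Gamma:=\langle x,u\mid c\rangle$$
is the trefoil group. The union $Y$ of $B$ and a neighborhood $\Delta\times I$ of $\Delta$ is homeomorphic to $S^2\times I$. Its complement consists of two balls $B_1$ and $B_2$. As the trefoil is connected, both arcs of $t$ run from $\partial B_1$ to $\partial B_2$.

Replace the arc of $t$ with meridian $u$ by two parallel copies, with meridians $y$ and $z$ such that $u=yz$. Add the arc $v=\{p\}\times I$ for an interior point $p$ of $\Delta$. We now have four arcs in $Y$ from $\partial B_1$ to $\partial B_2$. Join them to a knot $\K_0$ by two arcs in each of $B_1$ and $B_2$, and tie a connected sum of $n$ trefoils into one of the arcs in $B_1$.

We check the hypotheses of Lemma~\ref{gluing}. Removing a neighborhood of $v$ from $\Delta\times I$ leaves a collar of $c\times I$. So $X_0$ is homeomorphic to the exterior of a trivial tangle with three arcs in $B$. It is a handlebody, and
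$$U:=\pi_1X_0=F(x,y,z)=F(x,u)*\langle z\rangle.$$
This gives (1).

The group $\pi_1F_i$ is freely generated by meridians of the three outer arcs other than $v$. Their classes form a basis of $H_1(X_0)$. The image of $\pi_1F_i$ in $U$ is therefore free of rank three. Since free groups are Hopfian, $\pi_1F_i$ injects. This gives (2).

The meridians of the four outer arcs are $x$, $y$, $z$ and $c$. The class of $c$ in $H_1(X_0)$ is $\pm x\pm(y+z)$. Thus the four classes are primitive vectors, and they are distinct up to sign. So the four elements generate pairwise non-conjugate maximal cyclic subgroups of the free group $U$. Such subgroups are their own normalizers, which gives (3).

Lemma~\ref{gluing} yields a hyperbolic knot $\K$ with $U\le G(\K)$, and $w(\K)\ge n+1$ as in the proof of Proposition~\ref{model}. The free group $U$ is generated by the three meridians $x,y,z$, and it contains the meridian $c$ of $v$. The quotient
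$$U/\langle\langle c\rangle\rangle\cong\Gamma*\Z$$
is not free, so $c$ belongs to no basis of $U$. This proves Theorem~\ref{wild}(2).

Any three elements that generate $U$ form a basis. Hence $U$ is not tame, and $\K$ is not meridionally tame as soon as $n\ge3$.\qed

\end{document}
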